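\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }%
               {\ \hfill\rule{0.5em}{0.5em}\medskip}

\newcommand{\defby}{\stackrel{{\scriptscriptstyle\text{def}}}{=}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Hin}{H_{\mathrm{in}}}
\newcommand{\Hbd}{H_{\partial}}

\begin{document}
\title{A short proof of pinning by a sparse potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Janvresse, de la Rue and Velenik proved that an arbitrarily weak pinning potential, carried by any set of positive density, localizes a directed polymer in dimensions $1+1$ and $1+2$ and a massless interface in dimension $2+1$. We deduce all three cases from one inequality about subsets of an interval. The inequality is obtained by averaging a renewal equation.
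\end{abstract}

\bigskip

There are few disordered systems for which one can look at a given environment and tell which phase it produces. Janvresse, de la Rue and Velenik~\cite{JRV} found one: a polymer or an interface attracted by a diluted potential is pinned exactly when the attracting sites have positive density. The arrangement of these sites plays no role in the criterion, and one would like a proof in which it plays no role either. The purpose of this note is to give such a proof.

Pinning by a homogeneous potential is well understood, see~\cite{BoVe} and the survey~\cite{Ve}; for polymers in an i.i.d.\ potential, see~\cite{AlSi}. For an arbitrary fixed environment, the only proof of the criterion that we know is the one in~\cite{JRV}. It expands the partition function over sets of pinned sites, and then treats the three dimensions separately. In dimension $1+1$, Jensen's inequality is enough. In dimension $1+2$, the sum over sets of a given size is periodized and regarded as a function of the spacings of the environment; this function is shown to be minimal at equal spacings, and its minimum is then estimated. In dimension $2+1$, the box is cut into cells, good cells and good rows of cells are selected, and the cost of each pinned site is controlled by a logarithmic estimate of Deuschel and Velenik~\cite{DeVe}, whose method combines the Brascamp--Lieb inequality with a random walk representation.

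We keep two ideas from~\cite{JRV}: the expansion, and the use of the divergence of the harmonic series to compensate for a weak potential. The minimization problem is replaced by a renewal equation. Once this equation is averaged over its starting point, the unknowns and the spacings both telescope, and all that remains of the environment is its number of sites. The interface is reduced to the same computation by listing the sites of the box along a path, so that neither cells nor the logarithmic estimate are needed. Apart from elementary inequalities, we use only Pr\'ekopa's theorem \cite[Theorem~6]{Pr}, and only for the interface: \emph{if $F$ is convex on $\mathbb{R}^k\times\mathbb{R}^l$ and $g(y)=\int e^{-F(y,z)}\,dz$ is finite for all $y$, then $g$ is log-concave.}

Let us recall the models. For the polymer in dimension $1+d$, with $d=1$ or $2$, let $\PP_0$ be the law of a symmetric, aperiodic random walk $X$ on $\mathbb{Z}^d$, with $X_0=0$ and steps of finite variance. Given $\omega\in\{0,1\}^{\mathbb{N}}$ and $\eta\geq0$, set $\Lambda_N\defby\{1,\ldots,N\}$ and
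$$
\PP_{N,\eta}^\omega(dX)\defby\frac1{Z_{N,\eta}^\omega}\,
\exp\Bigl(\eta\sum_{i\in\Lambda_N}\omega_i\ind_{(X_i=0)}\Bigr)\,\PP_0(dX).
$$
For the interface in dimension $2+1$, let $V:\mathbb{R}\to\mathbb{R}$ satisfy $0<c_-\leq V''\leq c_+<\infty$. We may assume that $V(0)=0$; we do not assume that $V$ is even. Given $\omega\in\{0,1\}^{\mathbb{N}^2}$ and $\eta\geq0$, set $\Lambda_N\defby\{1,\ldots,N\}^2$ and, on $\mathbb{R}^{\Lambda_N}$,
$$
\PP_{N,\eta}^\omega(dX)\defby\frac1{Z_{N,\eta}^\omega}\,e^{-H(X)}
\prod_{i\in\Lambda_N}\bigl(dX_i+\eta\,\omega_i\,\delta_0(dX_i)\bigr).
$$
Here $H\defby\Hin+\Hbd$, with\footnote{In the preprint version of~\cite{JRV}, the boundary term is printed with the opposite sign. This is a misprint, as the measure could then not be normalized; compare~\cite{DeVe,Ve}.}
$$
\Hin(X)\defby\tfrac12\sum_{\substack{i\sim j\\ i,j\in\Lambda_N}}V(X_i-X_j),
\qquad
\Hbd(X)\defby\sum_{\substack{i\sim j\\ i\in\Lambda_N,\,j\notin\Lambda_N}}V(X_i).
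$$
The sums run over ordered pairs of nearest neighbours, so $\Hin$ is an even function of $X$. In both models, $Z_{N,\eta}^\omega$ is the normalizing constant.

\medskip
The two statements below are those of~\cite{JRV}, and they hold in each of the dimensions $1+1$, $1+2$ and $2+1$. The walk, or the interaction $V$, is fixed once and for all.

\begin{theorem}
\label{thm}
For every $\delta\in(0,1)$ and $\eta>0$, there exist $C=C(\delta,\eta)>0$ and $N_0=N_0(\delta,\eta)$ with the following property. If $N>N_0$ and $\sum_{i\in\Lambda_N}\omega_i>\delta|\Lambda_N|$, then
$$
\EE_{N,\eta}^\omega\Bigl[\sum_{i\in\Lambda_N}\omega_i\ind_{(X_i=0)}\Bigr]>C|\Lambda_N|.
$$
\end{theorem}

\begin{corollary}
\label{cor}
For every $\eta>0$ and every $\omega$,
$$
\liminf_{N\to\infty}\frac1{|\Lambda_N|}\,
\EE_{N,\eta}^\omega\Bigl[\sum_{i\in\Lambda_N}\omega_i\ind_{(X_i=0)}\Bigr]>0
\iff
\liminf_{N\to\infty}\frac1{|\Lambda_N|}\sum_{i\in\Lambda_N}\omega_i>0.
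$$
\end{corollary}

From now on we drop $N$ and $\omega$ from the notation, and write
$$
n\defby|\Lambda_N|,\qquad
\Omega\defby\{i\in\Lambda_N:\omega_i=1\},\qquad
L\defby\sum_{i\in\Omega}\ind_{(X_i=0)}.
$$
Constants never depend on $N$ or $\omega$, and ``$N$ large'' is always meant uniformly in~$\omega$. Step~1 is a standard reduction, Step~2 is the main inequality, and Steps~3 and~4 apply it to the two models.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm}]
\textsc{Step 1.} We check that the theorem follows if, for some constant $\gamma>0$ and all large $N$,
\begin{equation}
\label{goal}
Z_\eta\geq e^{\gamma n}Z_0 .
\end{equation}
For the polymer, Jensen's inequality gives $e^{-\eta\EE_\eta[L]}\leq\EE_\eta[e^{-\eta L}]=Z_0/Z_\eta$, and hence $\EE_\eta[L]\geq\gamma n/\eta$.

For the interface, expansion of the product measure gives
\begin{equation}
\label{expansion}
Z_\eta=\sum_{A\subset\Omega}\eta^{|A|}Q(A),
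\qquad
Q(A)\defby\int e^{-H}\prod_{i\notin A}dX_i\prod_{i\in A}\delta_0(dX_i),
\end{equation}
and $L=|A|$ almost everywhere in the term indexed by $A$. Let $U$ denote $H$ as a function of a single height $X_i$, the others being fixed. Since $U''\leq4c_+$,
$$
\int e^{-U(x)}\,dx\geq e^{-U(0)}\int e^{-U'(0)x-2c_+x^2}\,dx\geq\frac{e^{-U(0)}}{\kappa},
$$
where $\kappa\defby\max(1,\sqrt{2c_+/\pi})$. Integrating over the other heights, we get
\begin{equation}
\label{unpin}
Q(A\cup\{i\})\leq\kappa\,Q(A)\qquad(A\subset\Lambda_N,\ i\in\Lambda_N).
\end{equation}
Fix $s\in(0,1)$ with $\kappa s\eta\leq\gamma/2$. By Jensen's inequality and \eqref{goal}--\eqref{unpin},
$$
s^{\EE_\eta[L]}\leq\EE_\eta[s^L]=\frac{Z_{s\eta}}{Z_\eta}
\leq(1+\kappa s\eta)^n\,\frac{Z_0}{Z_\eta}\leq e^{-\gamma n/2},
$$
and hence $\EE_\eta[L]\geq\gamma n/(2\log(1/s))$.

\smallskip
\textsc{Step 2.} For a set $A=\{a_1<\cdots<a_r\}$ of positive integers, put $a_0\defby0$ and
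$$
w(A)\defby\prod_{i=1}^r\frac1{a_i-a_{i-1}} .
$$
We prove that \emph{for all $\lambda,\rho>0$ there exist $\beta>0$ and $n_0$ such that, whenever $n\geq n_0$ and $T\subset\{1,\ldots,n\}$ has at least $\rho n$ elements,}
\begin{equation}
\label{key}
\sum_{A\subset T}\lambda^{|A|}w(A)\geq e^{\beta n}.
\end{equation}

Fix an integer $K$ with $\lambda\rho\sum_{k=1}^K1/k\geq2e$. For $n\geq2K/\rho$, we can write $T=\{t_1<\cdots<t_{m+K}\}$ with $m\geq\rho n/2$. Let $z_j$ be the sum of $\prod_{i=2}^{|A|}\lambda/(a_i-a_{i-1})$ over the sets $A\subset T$ whose first element is $t_j$, and let $M\defby\max_jz_j$. The left side of~\eqref{key} is at least $\lambda M/n$. Sorting the sets by their second element, if they have one, gives the renewal equation
$$
z_j=1+\lambda\sum_{\ell>j}\frac{z_\ell}{t_\ell-t_j}.
$$
In particular, $1\leq z_j\leq M$ for all $j$. Keeping $K$ terms and dividing by $z_j$, we obtain
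\begin{equation}
\label{renewal}
1\geq\lambda\sum_{k=1}^K\frac{z_{j+k}/z_j}{t_{j+k}-t_j}\qquad(1\leq j\leq m).
\end{equation}
For each $k$, the numerators and the denominators telescope:
$$
\prod_{j=1}^m\frac{z_{j+k}}{z_j}=\prod_{i=1}^k\frac{z_{m+i}}{z_i}\geq M^{-K},
\qquad
\sum_{j=1}^m(t_{j+k}-t_j)=\sum_{i=1}^k(t_{m+i}-t_i)\leq kn .
$$
The inequality between arithmetic and geometric means, used twice, shows that $\frac1m\sum_jx_j/y_j\geq(\prod_jx_j)^{1/m}\big/\bigl(\frac1m\sum_jy_j\bigr)$ for positive $x_j$ and $y_j$. Averaging~\eqref{renewal} over $j$ therefore gives
$$
1\geq\lambda\sum_{k=1}^K\frac{M^{-K/m}}{kn/m}\geq e\,M^{-K/m}.
$$
Thus $M\geq e^{m/K}\geq e^{\rho n/(2K)}$, and \eqref{key} holds with $\beta=\rho/(4K)$ for large $n$.

\smallskip
\textsc{Step 3.} We prove~\eqref{goal} for the polymers. Let $u(t)\defby\PP_0(X_t=0)$. By Chebyshev's inequality, $X_t$ lies with probability at least $1/2$ in a ball $\Gamma\subset\mathbb{Z}^d$ of radius $O(\sqrt t)$, and $|\Gamma|=O(t)$ because $d\leq2$. By symmetry and Cauchy--Schwarz, $u(2t)=\sum_x\PP_0(X_t=x)^2\geq1/(4|\Gamma|)$. Aperiodicity provides an odd $q$ with $u(q)>0$, and $u(q+2t)\geq u(q)u(2t)$. Hence, for some $c>0$,
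$$
u(t)\geq c/t\qquad\text{for all }t\geq q.
$$
Let $T$ consist of the $q$-th, $2q$-th, \dots\ elements of $\Omega$. Then $|T|\geq\delta n/(2q)$ for large~$N$, and all the gaps $a_i-a_{i-1}$ of a subset of $T$ are at least $q$. Expanding $e^{\eta L}=\prod_{i\in\Omega}\bigl(1+(e^\eta-1)\ind_{(X_i=0)}\bigr)$ and using the Markov property, we find
$$
Z_\eta=\sum_{A\subset\Omega}(e^\eta-1)^{|A|}\prod_{i=1}^{|A|}u(a_i-a_{i-1})
\geq\sum_{A\subset T}\bigl(c(e^\eta-1)\bigr)^{|A|}w(A).
$$
Since $Z_0=1$, \eqref{goal} follows from~\eqref{key}.

\smallskip
\textsc{Step 4.} We prove~\eqref{goal} for the interface. Label the sites of $\Lambda_N$ by $1,\ldots,n$, row after row in alternating directions, so that consecutive sites are neighbours. We shall show that, for some constants $b,c>0$ and all $N\geq2$,
\begin{equation}
\label{chain}
Q(A)\geq e^{-bN}c^{|A|}\,w(A)\,Z_0\qquad(A\subset\Lambda_N).
\end{equation}
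This suffices: \eqref{expansion} and \eqref{key}, with $T=\Omega$, $\rho=\delta$ and $\lambda=c\eta$, then give $Z_\eta\geq e^{\beta N^2-bN}Z_0$.

Let $B$ be the set of sites of $\Lambda_N$ with a neighbour outside $\Lambda_N$. Then $1\in B$, $|B|\leq4N$, and $\Hbd=\sum_{i\in B}\nu_iV(X_i)$ with $\nu_i\in\{1,2\}$. Set $D\defby A\cup B$. For $a\in A\setminus B$, let $a'$ be the largest element of $D$ smaller than $a$, and put
$$
G(X)\defby\frac{c_-}2\sum_{a\in A\setminus B}\frac{(X_a-X_{a'})^2}{a-a'} .
$$
The intervals $(a',a]$ are disjoint, so Cauchy--Schwarz gives, for every $v\in\mathbb{R}^n$,
$$
2G(v)\leq c_-\sum_{i=2}^n(v_i-v_{i-1})^2 .
$$
The left side is the second derivative of $G$ in the direction $v$. The right side is at most that of $\Hin$, because $V''\geq c_-$. Thus the even function $\Hin-G$ is convex. By Pr\'ekopa's theorem, the even function
$$
g(X_D)\defby\int e^{-(\Hin-G)}\prod_{i\notin D}dX_i
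$$
of $X_D\defby(X_i)_{i\in D}$ is log-concave; it is finite since $G$ depends only on $X_D$ and $V$ grows quadratically. Consequently $g\leq g(0)=Q(D)$, and
\begin{align*}
Z_0=\int g\,e^{-\Hbd-G}\,dX_D
&\leq Q(D)\int e^{-\Hbd-G}\,dX_D\\
&=Q(D)\prod_{i\in B}\Bigl(\int e^{-\nu_iV(x)}\,dx\Bigr)
\prod_{a\in A\setminus B}\sqrt{\frac{2\pi(a-a')}{c_-}} .
\end{align*}
For the last equality, integrate first over the heights $X_a$, $a\in A\setminus B$, in decreasing order of $a$.

Now $Q(D)\leq\kappa^{4N}Q(A)$ by~\eqref{unpin}, and the product over $B$ is $e^{O(N)}$. Moreover, $\sqrt{a-a'}\leq a_i-a_{i-1}$ when $a=a_i$, so the last product is at most $c^{-|A|}/w(A)$ with $c\defby\min(1,\sqrt{c_-/(2\pi)})$. This proves~\eqref{chain}, and the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If the lower density of $\omega$ is positive, apply Theorem~\ref{thm} with any smaller $\delta>0$. The other implication holds because $L\leq|\Omega|$.
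\end{proof}

\section*{Acknowledgments}
Several ingredients are borrowed. The reduction to~\eqref{goal} for polymers, the expansions and the deduction of the corollary come from~\cite{JRV}, and our average over $j$ does the work done there by cyclic symmetry. The comparison with a smaller positive pinning strength in Step~1 appears in K\"ulske and Orlandi~\cite{KuOr}, as does the Gaussian case of~\eqref{unpin}. Splitting a Gaussian factor off a uniformly convex Hamiltonian, as in Step~4, is the method of Brascamp and Lieb~\cite{BrLi}, and Gaussian comparison was applied to pinned sites in~\cite{DeVe}. The bound on return probabilities in Step~3 is classical.

\end{document}
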